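\documentclass[12pt]{llncs}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,xspace,tikz}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\newcommand{\PLS}{\ensuremath{\texttt{PLS}}\xspace}
\newcommand{\plsc}{\PLS-complete\xspace}
\newcommand{\is}{\textsc{IS}\xspace}
\newcommand{\oepa}{\textsc{OneEnemy\-Party\-Affiliation}\xspace}
\newcommand{\nioepa}{\textsc{OneEnemy\-Party\-Affiliation*}\xspace}
\newcommand{\lmc}{\textsc{LocalMaxCut}\xspace}
\newcommand{\cf}{\textsc{CircuitFlip}\xspace}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\maj}{maj}

\title{Computing stable outcomes when each player has one enemy: a short hardness proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study party affiliation games in which every player has at most one negative
edge. Gairing and Savani proved that finding a stable outcome of such a game is
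\plsc, and deduced the same for individual stability in symmetric
additively-separable hedonic games. Their proof simulates Boolean circuits with
eight types of interacting components. We give a short proof that uses no
circuits. It replaces each edge of a max-cut instance by a path of length three
and adds two players per node to break ties. The same construction shows that
individual stability is \plsc with only three coalitions, where the earlier
reduction needed five.
\end{abstract}

\section{Introduction}

In a hedonic game, players split into coalitions, and each player judges the
result by the membership of her own coalition~\cite{DG80}. Bogomolnaia and
Jackson~\cite{BJ02} call an outcome individually stable if no player can gain by
moving to a coalition whose members are all willing to accept her. For symmetric
additively-separable preferences such an outcome always exists, but Gairing and
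Savani~\cite{GS} showed that finding one is \plsc. Their main technical theorem,
on which this result rests, says that a game with two parties remains \plsc when
nobody has more than one enemy. This paper gives a simple proof of that theorem.

\subsection{The model}

A game is an undirected graph with non-zero integer edge weights, written in
binary. Its nodes are the players. Two players joined by a negative edge are
\emph{enemies}. An outcome partitions the players into coalitions, and a
player's utility is the total weight of her edges into her own coalition.

In a \emph{party affiliation game} there are two coalitions, the parties $+1$
and $-1$. An outcome is \emph{stable} if nobody strictly gains by switching
party. We use the name of a player also for her party. If $c_{uu'}$ is the
weight of the edge $\{u,u'\}$, then the \emph{pull} on player $u$ is
\[
  \sum_{u'} c_{uu'}\,u' .
\]
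This is her utility in party $+1$ minus her utility in party $-1$. So she is
indifferent exactly when her pull is zero, and otherwise stability requires her
party to be the sign of her pull.

In a \emph{symmetric additively-separable hedonic game} there may be any number
of coalitions. An outcome is \emph{individually stable} if nobody strictly gains
by moving to another, possibly empty, coalition that contains none of her
enemies.

\subsection{Computational problems}

\oepa asks for a stable outcome of a party affiliation game in which each player
has at most one enemy. \nioepa is its restriction to games in which no player is
indifferent in any outcome. \is asks for an individually stable outcome of a
hedonic game, and $k$-\is is the variant that allows at most $k$ coalitions.

All of these problems lie in the class \PLS of polynomial local search
problems~\cite{JPY88}, since every improving move increases the total weight of
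the edges inside coalitions. A \PLS-reduction from $A$ to $B$ consists of two
polynomial-time maps. One turns an instance of $A$ into an instance of $B$, and
the other turns any solution of the latter into a solution of the former.

An instance of \lmc is a graph with positive integer edge weights. Given a
bipartition of its nodes, we say that a node \emph{can improve} if its uncut
edges weigh more than its cut edges. The task is to find a bipartition in which
no node can improve. Sch\"affer and Yannakakis~\cite{SY91} proved that \lmc is
\plsc.

\subsection{Our results}

We reprove that \oepa is \plsc (Theorem~\ref{t:main}), including the stronger
form without indifference (Corollary~\ref{c:star}). The reduction is from
arbitrary instances of \lmc and has linearly many players and edges. Its
analysis consists of two short lemmas and the choice of the first node that can
improve.

The resulting games can be played with three coalitions in place of two, in such
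a way that only three negative edges remain. This shows that \is is \plsc, and
that so is $k$-\is for every $k\ge3$ (Theorem~\ref{t:is}). The cases $k=3,4$ are
left open in~\cite{GS}, where $2$-\is is solved in polynomial time.

The only external result in these proofs is the hardness of \lmc. That result
does not address the one-enemy restriction: a max-cut game has only negative
edges, so under the restriction it is a matching and is trivial. Still, the
proof in~\cite{GS} starts further back, from the problem \cf. For comparison on
equal terms, we add an independent short proof of Theorem~\ref{t:main} from \cf,
which does not use~\cite{SY91}.

\subsection{Related work}

The only earlier proof of Theorem~\ref{t:main} that we know is that of Gairing
and Savani~\cite[Section~3]{GS}. It has eight types of components, two kinds of
operating regimes, seven lemmas and a final case analysis. Their reduction to
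\is~\cite[Section~4]{GS} needs a further gadget, controlled by further circuits.
Hanaka et al.~\cite{HKMO19} reduce \lmc to Nash stability on graphs of bounded
degree, but their reduction keeps all the negative edges of the max-cut game.

We borrow several ideas. Using light edges to look at some nodes and bias others
is due to Monien and Tscheuschner~\cite{MT10} and Els\"asser and
Tscheuschner~\cite{ET11}. The closest precursor of our construction is the \is
gadget of~\cite{GS}, which replaces a negative edge by internal nodes that are
biased according to which endpoint can improve. What we add is that a path with
two internal nodes suffices, that only the smaller endpoint needs to control it,
and that one pair of enemies can do the controlling. We also take from~\cite{GS}
the use of supernodes, and the idea of negating a value by passing it through a
third coalition. Perturbing weights to remove ties is standard; see, e.g.,
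\cite{MMRS24}. Our second proof keeps the scheme of two alternating copies of a
circuit from~\cite{Kre89,SY91,ET11,GS}, with a simpler encoding of the gates.

\subsection{Outline of the paper}

Section~\ref{sec:oepa} contains the complete proof of the main theorem.
Section~\ref{sec:is} treats individual stability. Section~\ref{sec:cf} gives the
second proof, on which nothing else depends. Section~\ref{sec:open} lists open
problems.

\section{Key result: \textnormal{\oepa} is \PLS-complete}
\label{sec:oepa}

We simulate a max-cut edge by a path with weights proportional to $+1,-1,+1$. If
the two ends of the path are in the same party, then some edge of the path is
violated, and the internal players can move this violation along the path at no
cost. Light edges will move it to the smaller endpoint if that endpoint can
improve, and to the larger endpoint otherwise.

\begin{theorem}
\label{t:main}
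\oepa is \plsc.
\end{theorem}

\begin{proof}
Let $G=(V,E,w)$ be an instance of \lmc with $V=\{1,\dots,n\}$. We may assume
that \emph{the total weight at every node is odd}. To arrange this, double all
weights and attach a new leaf to every node by an edge of weight~$1$. A node
that could gain at least $1$ before can now gain at least $2-1$, so solutions of
the padded instance restrict to solutions of the original one.

Let $B=1+\sum_{e\in E}w_e$. The game $H$ has players $v_i,p_i,q_i$ for each
$i\in V$, and players $p_e,q_e$ for each $e\in E$. There are four types of
edges, shown in Figure~\ref{f:gadget}. Below, $e=\{i,j\}$ ranges over $E$, with
$i<j$.

\paragraph{Type 1: Simulate Edges.}
The path $v_i,p_e,q_e,v_j$ has weights $B^3w_e$, $-B^3w_e$, $B^3w_e$. For an
endpoint $k$ of $e$, let $u_{k,e}$ be the neighbour of $v_k$ on this path.

\paragraph{Type 2: Look at Neighbours.}
The edges $\{q_i,v_j\}$ and $\{q_j,v_i\}$ have weight $B^2w_e$.

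\paragraph{Type 3: Negate.}
For each $k\in V$, the edge $\{p_k,q_k\}$ has weight $-B$.

\paragraph{Type 4: Break Ties.}
The edges $\{p_i,p_e\}$ and $\{q_i,q_e\}$ have weight $1$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[pl/.style={circle,draw,minimum size=8mm,inner sep=0pt}]
\node[pl] (vi) at (0,0) {$v_i$};
\node[pl] (pe) at (3,0) {$p_e$};
\node[pl] (qe) at (6,0) {$q_e$};
\node[pl] (vj) at (9,0) {$v_j$};
\node[pl] (qj) at (0,-1.9) {$q_j$};
\node[pl] (pi) at (3,-1.9) {$p_i$};
\node[pl] (qi) at (6,-1.9) {$q_i$};
\draw (vi) -- node[above] {$B^3w_e$} (pe);
\draw[dashed] (pe) -- node[above] {$-B^3w_e$} (qe);
\draw (qe) -- node[above] {$B^3w_e$} (vj);
\draw (vi) -- node[left] {$B^2w_e$} (qj);
\draw (qi) -- node[below right] {$B^2w_e$} (vj);
\draw[dashed] (pi) -- node[below] {$-B$} (qi);
\draw (pi) -- node[left] {$1$} (pe);
\draw (qi) -- node[left] {$1$} (qe);
\end{tikzpicture}
\caption{The gadget for $e=\{i,j\}$ with $i<j$. Negative edges are dashed. Only
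$p_e$ and $q_e$ are private to the gadget.}
\label{f:gadget}
\end{figure}

The game can be built in polynomial time. Its negative edges are the disjoint
pairs $\{p_e,q_e\}$ and $\{p_k,q_k\}$, so nobody has two enemies. We write
$\maj$ for the majority of three signs.

\begin{lemma}
\label{l:rules}
No player of $H$ is indifferent in any outcome. In every stable outcome, for all
$k\in V$ and all $e=\{i,j\}\in E$ with $i<j$:
\begin{itemize}
\item[(a)] $v_k=\sgn\sum_{f\ni k}w_f\,u_{k,f}$;
\item[(b)] $q_k=\sgn\sum_{f=\{k,\ell\}}w_f\,v_\ell$ and $p_k=-q_k$;
\item[(c)] $p_e=\maj(v_i,-q_e,p_i)$ and $q_e=\maj(v_j,-p_e,q_i)$.
\end{itemize}
\end{lemma}

\begin{proof}
The sums in (a) and (b) are odd, and hence non-zero. The pull on $v_k$ is $B^3$
times the first sum, plus type~2 terms of total size at most $B^2(B-1)<B^3$. The
pull on $q_k$ is $B^2$ times the second sum, plus terms of total size at most
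$B+(B-1)<B^2$. The pull on $p_k$ is $-Bq_k$, plus terms of total size at most
$B-1$. The pulls on $p_e$ and $q_e$ are $B^3w_e(v_i-q_e)+p_i$ and
$B^3w_e(v_j-p_e)+q_i$. In each case the pull is non-zero and has the stated
sign.
\end{proof}

Fix a stable outcome of $H$, and consider the bipartition of $G$ given by
$v_1,\dots,v_n$. By Lemma~\ref{l:rules}(b), node $k$ can improve in $G$ if and
only if $q_k=v_k$.

\begin{lemma}
\label{l:path}
Let $e=\{i,j\}$ with $i<j$ be uncut. If $i$ can improve, then $p_e=-v_i$.
Otherwise, $q_e=-v_j$.
\end{lemma}

\begin{proof}
Let $\sigma=v_i=v_j$. We apply Lemma~\ref{l:rules}(c). If $i$ can improve, then
$q_i=\sigma$ and $p_i=-\sigma$. Hence $q_e=\maj(\sigma,-p_e,\sigma)=\sigma$, and
so $p_e=\maj(\sigma,-\sigma,-\sigma)=-\sigma$. Otherwise $p_i=\sigma$ and
$q_i=-\sigma$. Hence $p_e=\maj(\sigma,-q_e,\sigma)=\sigma$, and so
$q_e=\maj(\sigma,-\sigma,-\sigma)=-\sigma$.
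\end{proof}

Suppose that some node of $G$ can improve, and let $k$ be the smallest such
node. Every uncut edge $e$ at $k$ has $u_{k,e}=-v_k$. This is the first case of
Lemma~\ref{l:path} if $k$ is the smaller endpoint of $e$. It is the second case
if $k$ is the larger endpoint, because the smaller one then cannot improve.
Since $k$ can improve, these uncut edges carry more than half of the weight at
$k$. So the sum in Lemma~\ref{l:rules}(a) has sign $-v_k$, a contradiction.
Thus $v_1,\dots,v_n$ solves the \lmc instance, which proves
Theorem~\ref{t:main}.
\end{proof}

The first statement of Lemma~\ref{l:rules} gives the stronger form of the
theorem.

\begin{corollary}
\label{c:star}
\nioepa is \plsc.
\end{corollary}

\section{Individual stability}
\label{sec:is}

In this section, we turn $H$ into a hedonic game. The idea is to let different
players use different pairs of coalitions to represent the two parties.

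\begin{theorem}
\label{t:is}
\is is \plsc, and so is $k$-\is for every $k\ge3$. This holds even for games
with only three negative edges.
\end{theorem}

\begin{proof}
Divide the players of $H$ into the $v$-players, the $p$-players and the
$q$-players. An edge of $H$ is negative if and only if it joins a $p$-player to
a $q$-player. We give each class two of the coalitions $0,1,2$, as follows.
\begin{center}
\begin{tabular}{c|c|c|c}
 & \ $v$-players\ \ & \ $p$-players\ \ & \ $q$-players\ \ \\ \hline
party $+1$\ \ & $0$ & $0$ & $2$\\
party $-1$\ \ & $1$ & $2$ & $1$
\end{tabular}
\end{center}
Two different classes share exactly one coalition. It represents opposite
parties for the $p$- and $q$-players, and the same party for the other two pairs
of classes.

Add supernodes $s_0,s_1,s_2$. Join each player of $H$ to the supernodes of her
two coalitions by edges of weight $W>2\sum|c_{uu'}|$, where the sum is over the
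edges of $H$. Keep the edges of $H$ that lie within a class. Replace each edge
of weight $c$ between different classes by an edge of weight $2|c|$, and for
each of its endpoints add $|c|$ to her edge to the supernode of her unshared
coalition. Finally, join the supernodes pairwise by edges of weight $-M$, where
$M$ exceeds the sum of all other weights. These are the only negative edges.

Consider an individually stable outcome, with or without a limit of $k\ge3$
coalitions. If two supernodes were together, then one of them could move to a
possibly empty coalition without supernodes. She has no enemy there, and her
utility would rise from negative to non-negative. So the supernodes are apart,
and we call the coalition of $s_t$ coalition~$t$. The other players have no
enemies, so their moves are never blocked. Each of them gets at least $W$ in her
own two coalitions and less than $W$ elsewhere. She is therefore in one of the
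two, and the table defines an outcome of $H$.

We claim that the utility of a player $u$ in her coalition for $+1$, minus that
in her coalition for $-1$, is her pull in $H$. The two weights $W$ cancel. An
edge $\{u,u'\}$ of weight $c$ within a class contributes $cu'$. For an edge of
weight $c$ between classes, let the shared coalition represent party $\sigma$
for $u$ and party $\sigma'$ for $u'$, so that $\sigma\sigma'=\sgn c$. This edge
favours the shared coalition by $2|c|-|c|$ if $u'=\sigma'$, and by $-|c|$
otherwise. It therefore contributes $\sigma\cdot|c|\sigma'u'=cu'$, which proves
the claim.

Hence the outcome of $H$ is stable, and it yields a solution of \lmc by
Section~\ref{sec:oepa}.
\end{proof}

\section{Starting from \textnormal{\cf}}
\label{sec:cf}

In this section, we prove Theorem~\ref{t:main} and Corollary~\ref{c:star} again,
without using the hardness of \lmc. An instance of \cf is a Boolean circuit that
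computes, in binary, a non-negative integer $F(x)$ from $x\in\{0,1\}^n$. The
task is to find an $x$ whose value cannot be increased by flipping one bit. This
problem is \plsc~\cite{JPY88}.

\paragraph{Polynomials.}
It suffices to reduce to finding a local maximum, under single flips, of a
multilinear quadratic integer polynomial $\Phi$ in $0/1$ variables whose
negative quadratic monomials are pairwise disjoint. To see this, let $c_{uu'}$
be the coefficient of $uu'$, and let $[u=u']$ be the indicator of $u=u'$. Since
$2uu'=[u=u']+u+u'-1$, there are integers $b_u$ with
\[
 2\Phi=\sum_{\{u,u'\}}c_{uu'}[u=u']+\sum_u b_uu+\text{const}.
\]
Make the variables players, with edge weights $c_{uu'}$, and add supernodes
$s_0,s_1$. Join $u$ with weight $|b_u|$ to $s_1$ if $b_u>0$, and to $s_0$ if
$b_u<0$. Join the supernodes by a negative edge that outweighs all other edges
together. Nobody has two enemies. In a stable outcome the supernodes are apart.
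If we name their parties $0$ and $1$, then the gain of $u$ from switching is the
change in $2\Phi$, so we have a local maximum. Padding with leaves as in
Section~\ref{sec:oepa} adds only positive edges and makes every pull odd, which
removes indifference.

We will list polynomials $T_1,\dots,T_L$ and put $\Phi=\sum_tD^{L-t}T_t$, where
$D$ exceeds the sum of the absolute values of all their coefficients. Then
\emph{a flip increases $\Phi$ whenever the first $T_t$ that it changes goes up.}

\paragraph{Claims.}
Let $N(x)$ be the first neighbour of $x$ with the largest value of $F$. We need
an $x$ with $F(N(x))\le F(x)$. Build a circuit of two-input gates that computes
$F$ and $N$, and number its wires $1,\dots,m$ in topological order. The inputs
are $1,\dots,n$, the bits of $N(x)$ are on the last $n$ gates $r_1,\dots,r_n$,
and the bit of weight $2^t$ in $F(x)$ is on an earlier gate $o_t$.

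For an input $j$ we have two variables $y_{j,\alpha}$, which claim that $j$
carries the bit $\alpha$. For a gate $k$ with input wires $a,b$ we have four
variables $y_{k,\alpha\beta}$, which claim that $a$ carries $\alpha$ and $b$
carries $\beta$. A claim is \emph{on} if its variable is $1$. For each $x$,
exactly one claim per wire is true. Let $Y_{k,\alpha}$ be the sum of the claims
of wire $k$ under which $k$ carries $\alpha$. The \emph{penalties} of an input
$j$ and a gate $k$ are
\[
 P_j=y_{j,0}\,y_{j,1},\qquad
 P_k=\sum_{\alpha,\beta}y_{k,\alpha\beta}\,(2-Y_{a,\alpha}-Y_{b,\beta}).
\]
Take two copies of the claims, with superscripts $\kappa\in\{0,1\}$, and put
$x^\kappa=(y^\kappa_{j,1})_{j\le n}$. One more bit $d^1=1-d^0$ makes copy
$\kappa$ \emph{active} if $d^\kappa=1$ and \emph{passive} otherwise. The
polynomials $T_t$ are the following, in this order.

\paragraph{Type 1: Check Claims.}
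The $m$ polynomials $-P^0_k-P^1_k$, for $k=1,\dots,m$.

\paragraph{Type 2: Reward the Active Value.}
$\sum_{\kappa,t}2^t\,d^\kappa\,Y^\kappa_{o_t,1}$.

\paragraph{Type 3: Pass on the Neighbour.}
$\sum_{\kappa,j,\alpha}Y^\kappa_{r_j,\alpha}\,(d^\kappa-y^{1-\kappa}_{j,1-\alpha})$.

\paragraph{Type 4: Fill the Inputs.}
The sum of all input claims.

\paragraph{Type 5: Compute Flags.}
Take a NOR circuit that reads $d^1,x^0,x^1$ and computes flags $f^0,f^1$, where
$f^\kappa=1$ if and only if $d^\kappa=1$ or $x^\kappa=N(x^{1-\kappa})$. For each
of its gates in topological order, with inputs $z,z'$, introduce variables $h,g$
and list first $h(2z+2z'-1)$ and then $g(1-2h)$. These are the first polynomials
that contain $h$ and $g$, respectively. So at a local maximum $h=z\vee z'$ and
$g=\neg h$, and the flags are correct.

\paragraph{Type 6: Compute or Erase.}
The sum of $(2f^\kappa-1)\,y$ over both $\kappa$ and all gate claims $y$ of copy
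$\kappa$.

\medskip
To obtain the required signs, we store every bit with superscript $0$ by its
complement, as we already do for $d^0$. The NOR circuit reads and writes the
stored variables. Outside type~5, this reverses the sign of exactly those
products whose factors have different superscripts. Such products occur only in
type~3, and they become positive. The negative quadratic monomials that remain
come from the disjoint pairs $\{y^\kappa_{j,0},y^\kappa_{j,1}\}$ and $\{h,g\}$.

Now fix a local maximum of $\Phi$. A claim of copy $\kappa$ is called true or
false with respect to the input $x^\kappa$.

\begin{lemma}
\label{l:sound}
Every claim that is on is true, and every input has a claim that is on.
\end{lemma}

\begin{proof}
Suppose that in some copy a false claim is on, and take one on the earliest wire
$k$. If $k$ is an input, then both its claims are on. If the claim is
$y_{k,\alpha\beta}$, then one of $Y_{a,\alpha},Y_{b,\beta}$ is $0$ and the other
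is at most $1$. Either way, turning the claim off lowers $P_k$ and changes no
earlier penalty, a contradiction. In particular, at most one claim per wire is
on.

Suppose that both claims of input $j$ are off in copy $\kappa$. Choose $\alpha$
with $Y^{1-\kappa}_{r_j,1-\alpha}=0$. Turning on $y^\kappa_{j,\alpha}$ raises no
penalty, leaves types 2 and 3 unchanged, and increases type~4, a contradiction.
\end{proof}

\begin{lemma}
\label{l:complete}
If $f^\kappa=1$, then all true claims of copy $\kappa$ are on, except possibly
those of $r_1,\dots,r_n$ when the copy is passive.
\end{lemma}

\begin{proof}
Otherwise, turn on the earliest missing true claim. By Lemma~\ref{l:sound} it is
a gate claim $y_{k,\alpha\beta}$, and $Y_{a,\alpha}=Y_{b,\beta}=1$ by its choice.
So no penalty rises. Type~2 does not fall. Type~3 involves the claim only if $k$
is some $r_j$, in which case $d^\kappa=1$ and it does not fall either. Types 4
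and 5 contain no gate claims, and type~6 increases. This is a contradiction.
\end{proof}

Let $x$ be the input of the active copy and $x'$ that of the passive copy.

\begin{lemma}
\label{l:next}
We have $x'=N(x)$.
\end{lemma}

\begin{proof}
Otherwise the passive flag is $0$. If some passive gate claim is on, turn off
the last one. No penalty rises, since all $Y$ are at most $1$ and no later claim
of this copy is on. Type~2 is unchanged, type~3 does not fall because the copy
is passive, and type~6 increases. Hence all passive gate claims are off.

Now choose $j$ with $x'_j\ne N(x)_j$. The passive claim $y_{j,x'_j}$ is on by
Lemma~\ref{l:sound}. Turning it off leaves types 1 and 2 unchanged. It increases
type~3, since the active copy has $Y_{r_j,1-x'_j}=1$ by Lemma~\ref{l:complete}.
This is a contradiction.
\end{proof}

Both flags are therefore $1$. By Lemmas~\ref{l:sound} and~\ref{l:complete},
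flipping $d^1$ would change type~2 from $F(x)$ to $F(N(x))$, and it does not
affect type~1. Hence $F(N(x))\le F(x)$, and $x$ solves the \cf instance. This
completes the second proof.

\section{Open problems}
\label{sec:open}

We gave a short proof that one enemy per player makes party affiliation games
\plsc, and showed that three coalitions make individual stability \plsc. Two
questions about degrees remain.

If the padded graph in Section~\ref{sec:oepa} has maximum degree $\Delta$, then
$H$ has maximum degree at most $2\Delta+1$. Since \lmc is \plsc for maximum
degree five~\cite{ET11}, we may take $\Delta=6$, so \oepa is \plsc for maximum
degree $13$. We do not know the smallest degree for which this holds. The same
question can be asked for \is, where our supernodes have unbounded degree.

\begin{thebibliography}{10}

\bibitem{BJ02}
A.~Bogomolnaia and M.~O. Jackson.
The stability of hedonic coalition structures.
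\emph{Games and Economic Behavior}, 38(2):201--230, 2002.

\bibitem{DG80}
J.~H. Dr\`eze and J.~Greenberg.
Hedonic coalitions: optimality and stability.
\emph{Econometrica}, 48(4):987--1003, 1980.

\bibitem{ET11}
R.~Els\"asser and T.~Tscheuschner.
Settling the complexity of local max-cut (almost) completely.
In \emph{Proc.\ ICALP}, 2011. arXiv:1004.5329.

\bibitem{GS}
M.~Gairing and R.~Savani.
Computing stable outcomes in symmetric additively-separable hedonic games.
arXiv:1509.05322, 2015. Journal version in \emph{Mathematics of Operations
Research}, 2019, doi:10.1287/moor.2018.0960. Our section numbers and comparisons
refer to the arXiv version.

\bibitem{HKMO19}
T.~Hanaka, H.~Kiya, Y.~Maei, and H.~Ono.
Computational complexity of hedonic games on sparse graphs.
arXiv:1908.11554, 2019.

\bibitem{JPY88}
D.~S. Johnson, C.~H. Papadimitriou, and M.~Yannakakis.
How easy is local search?
\emph{Journal of Computer and System Sciences}, 37(1):79--100, 1988.

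\bibitem{Kre89}
M.~W. Krentel.
Structure in locally optimal solutions.
In \emph{Proc.\ FOCS}, 1989.

\bibitem{MMRS24}
B.~Manthey, N.~Morawietz, J.~van Rhijn, and F.~Sommer.
Complexity of local search for Euclidean clustering problems.
In \emph{Proc.\ ISAAC}, 2024. arXiv:2312.14916.

\bibitem{MT10}
B.~Monien and T.~Tscheuschner.
On the power of nodes of degree four in the local max-cut problem.
In \emph{Proc.\ CIAC}, 2010.

\bibitem{SY91}
A.~A. Sch\"affer and M.~Yannakakis.
Simple local search problems that are hard to solve.
\emph{SIAM Journal on Computing}, 20(1):56--87, 1991.

\end{thebibliography}

\end{document}
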